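\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mincol}{mincol}

\begin{document}
\title{Palette Theorems for Quandle Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least number of colors needed to draw a knot colored by a quandle.
We prove that a suitable presentation of a quandle supplies a fixed set of colors
with which every surjectively colored link can be drawn. For the linear Alexander
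quandle of prime order $p$ and multiplier $m$, this solves the asymptotic form of
the minimization problem of Kauffman and Lopes. When $m$ is a fixed integer, their
logarithmic lower bound is sharp up to an additive constant independent of the knot
and of $p$. For almost all $m$ modulo $p$, the minimum has order
$\log p/\log\log p$ for every colorable knot. It is always $O(\log p)$, and for
some $m$ it ranges from $3$ to order $\log p$ as the knot varies.
\end{abstract}

\maketitle

\section{Introduction}

A knot that can be colored by a large quandle can often be redrawn so that very
few of the colors appear, and our aim is to determine how few.

\subsection{The minimum number of colors}
Let $p$ be an odd prime and let $m$ be an integer with $m\not\equiv0,1\pmod p$.
The \emph{linear Alexander quandle} $X_{p,m}$ is the set $\Ff_p$ with the operation
$$a*b=ma+(1-m)b.$$
A \emph{$(p,m)$-coloring} of an oriented knot diagram labels the arcs by elements
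of $\Ff_p$, so that a strand of color $a$ passing from right to left beneath an arc
of color $b$ emerges with color $a*b$. A knot $K$ is \emph{$(p,m)$-colorable} if its
diagrams have nonconstant colorings. This happens exactly when its Alexander
polynomial satisfies $\Delta_K(m)\equiv0\pmod p$. In that case $\mincol_{p,m}(K)$
denotes the least number of distinct colors in a nonconstant coloring of any
diagram of $K$.

For $m=-1$ these are Fox colorings, and the invariant was introduced by Harary and
Kauffman \cite{HK}. Nakamura, Nakanishi and Satoh \cite{NNS} proved that
$\mincol_{p,-1}(K)\geq\lfloor\log_2p\rfloor+2$. Equality for all colorable knots was
established one prime at a time: see \cite{Satoh,Oshiro,NNS11,BL,EK} for
$5\leq p\leq13$, and the references in \cite{AL} for $p=17,19$. Kauffman and Lopes
proposed the study of other quandles in \cite[\S5]{KL08}, and took up the
minimization problem for $X_{p,m}$ in \cite{KL18}. Their main result is the
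following. Throughout, $M=\max\{|m|,|m-1|\}$.

\begin{theorem}[{\cite[Theorem 1.2]{KL18}}]\label{thm:KL}
Let $K$ be a $(p,m)$-colorable knot. If $m=2$, assume also that $\Delta_K(2)\neq0$.
Then $$\mincol_{p,m}(K)\geq\lfloor\log_Mp\rfloor+2.$$
\end{theorem}

Abchir and Lamsifer \cite{AL} extended this bound to links, and showed that it is
attained by certain torus and pretzel knots with $\Delta_K(m)=p$. Upper bounds
valid for \emph{all} colorable knots are harder to come by, because they require a
way of redrawing an arbitrary diagram. Kerr \cite{Kerr} showed that four colors
suffice when $p=5$ and $m=2,3$. For large $p$, we know of no such bound in the
literature of order smaller than $p$.

\subsection{Palettes and how to draw with them}
The proofs cited above eliminate unwanted colors one after another, by local moves
chosen for the prime in question. We work instead from a presentation of the
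quandle, and the method applies to every quandle $X$. (Standard terminology is
reviewed in Section~\ref{sec:notation}.)

Let $A\subseteq S$ be finite subsets of $X$. We say that $S$ is
\emph{constructible from $A$} if $S\setminus A$ can be ordered so that each of its
elements has the form $a*^{\pm1}b$, where each of $a,b$ lies in $A$ or comes
earlier. Let $Q(S)$ be the quandle with a generator $[s]$ for each $s\in S$, and a
relation $[a]*[b]=[c]$ whenever $a,b,c\in S$ satisfy $a*b=c$.

\begin{definition}\label{def:palette}
The set $S$ is a \emph{palette for $X$ with base $A$} if
\begin{enumerate}
\item[(P1)] $S$ is constructible from $A$;
\item[(P2)] $a*b$ and $a*^{-1}b$ lie in $S$ for all $a,b\in A$; and
\item[(P3)] the natural map $Q(S)\to X$ is an isomorphism.
\end{enumerate}
\end{definition}

These conditions do not mention knots. Our first main result is that they suffice.

\begin{theorem}[{\bf Palette Theorem}]\label{thm:palette}
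Let $S$ be a palette for a quandle $X$. Then every oriented link with an
$X$-coloring whose colors generate $X$ is equivalent, as a colored link, to one
having a diagram with all colors in $S$.
\end{theorem}

The proof occupies Sections~\ref{sec:words} and~\ref{sec:drawing}. We first hide
the unwanted colors beneath a system of split unknotted circles, and then absorb
these circles into the link by band sums.

\begin{example}\label{ex:43}
In $X_{43,2}$ we have $a*b=2a-b$. The set
$$S=\{-1,0,1,2,3,6,11,22\}$$
is constructible from $\{0,1\}$, since
$$-1=0*1,\quad 2=1*0,\quad 3=2*1,\quad 6=3*0,\quad 11=6*1,\quad 22=11*0.$$
Also $0*^{-1}1=1*^{-1}0=22$, so (P2) holds. We verify (P3) in
Section~\ref{sec:two}. Thus every $(43,2)$-colorable knot can be drawn with these
eight colors. The lower bound of Theorem~\ref{thm:KL} is seven.
\end{example}

\subsection{Results on linear Alexander quandles}
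Any two distinct elements generate $X_{p,m}$, so the size of any palette is an
upper bound for $\mincol_{p,m}(K)$. In Sections~\ref{sec:presentations}
and~\ref{sec:upper} we construct small palettes. When the multiplier is fixed,
they match Theorem~\ref{thm:KL} up to an additive constant.

\begin{theorem}\label{thm:fixed}
For every $(p,m)$-colorable knot $K$,
$$\mincol_{p,m}(K)\leq\log_Mp+8M+104.$$
\end{theorem}

For a typical residue $m$, the number $M$ is comparable to $p$, and
Theorem~\ref{thm:KL} gives only a constant. The true order of magnitude is then
strictly between constant and logarithmic.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item For all $p$ and $m$, every $(p,m)$-colorable knot $K$ satisfies
$\mincol_{p,m}(K)\leq C\log p$.
\item Let $p$ be sufficiently large. For all but at most $2p/\log p$ residues $m$,
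every $(p,m)$-colorable knot $K$ satisfies
$$\frac16\cdot\frac{\log p}{\log\log p}\leq\mincol_{p,m}(K)
  \leq C\,\frac{\log p}{\log\log p}.$$
\end{enumerate}
\end{theorem}

Colorable knots exist for every pair $(p,m)$, because $T+a(T-1)^2$ is the Alexander
polynomial of a twist knot for each $a\geq1$. In the Fox cases cited above, the
minimum does not depend on the knot at all. For other multipliers, it can depend on
the knot as strongly as part (1) permits.

\begin{theorem}\label{thm:dependence}
Let $p\equiv1\pmod3$ and $m^2-m+1\equiv0\pmod p$. Then the trefoil has
$\mincol_{p,m}=3$, whereas every $(p,m)$-colorable knot $K$ with
$\Delta_K(e^{\pi i/3})\neq0$ satisfies
$$\mincol_{p,m}(K)\geq1+\log_3p.$$
There are twist knots of the latter kind.
\end{theorem}

The lower bounds are proved in Section~\ref{sec:lower}. They come from determinants
attached to the graph of colors and its spanning trees, a technique due to
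Nakamura, Nakanishi and Satoh \cite{NNS} and adapted to $X_{p,m}$ in \cite{KL18}.

Section~\ref{sec:corollaries} contains three further consequences of the Palette
Theorem.
\begin{itemize}
\item For every quandle and every colored link, the minimum number of colors lies
between $\sigma$ and $2\sigma^2$, where $\sigma$ is defined by presentations alone.
\item For $m=2$, the bound of Theorem~\ref{thm:KL} is within one of the truth.
\item Four colors suffice for Fox colorings by integers. This recovers a theorem of
Matsudo \cite{Matsudo} and of Zhang, Jin and Deng \cite{ZJD}.
\end{itemize}

We do not determine the exact value of $\mincol_{p,m}(K)$, and we have not tried to
optimize the constants. It would be interesting to find the best additive term in
Theorem~\ref{thm:fixed}, which by Theorem~\ref{thm:uniform}(2) cannot be independent
of $m$.

\section{Notation and definitions}\label{sec:notation}

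\subsection{Quandles}
A \emph{quandle} \cite{Joyce,Matveev} is a set $X$ with an operation $*$ such that
$a*a=a$ and each map $a\mapsto a*b$ is an automorphism of $(X,*)$. The inverse map is
written $a\mapsto a*^{-1}b$. Automorphisms act on the right.

A \emph{word in $S\subseteq X$} is an expression
$W=b_1^{\eps_1}\cdots b_r^{\eps_r}$ with $b_i\in S$ and $\eps_i=\pm1$. Words are not
assumed to be reduced. We put
$$a\cdot W=(\cdots(a*^{\eps_1}b_1)\cdots)*^{\eps_r}b_r.$$
If $A$ generates $X$, then every element of $X$ equals $a\cdot W$ for some $a\in A$
and some word $W$ in $A$. A word is \emph{freely trivial} if it represents the
identity of the free group.

\subsection{Colored links}
Links lie in $\Rr^2\times\Rr$, and the last coordinate is called \emph{height}. Each
arc of an oriented diagram has a normal vector pointing to its left. A path in the
plane that crosses an arc of color $b$ \emph{reads} the letter $b$ if it travels
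along the normal, and $b^{-1}$ otherwise. The coloring rule says that an
under-strand of color $a$ which reads $b^\eps$ continues with color $a*^\eps b$.
The orientation of the under-strand plays no role.

A \emph{noose} for a link $L$ is a path in its exterior from a base point high above
$L$ to the boundary of a tubular neighborhood. Homotopy classes of nooses form the
fundamental quandle $Q(L)$. Colorings of a diagram correspond to homomorphisms
$\rho\colon Q(L)\to X$, the color of an arc being the value of the noose that drops
vertically onto it \cite{Joyce,Matveev}. An arbitrary noose has value $a\cdot W$,
where $a$ is the color at its end, and $W$ is read from the strands under which it
passes on the way back to the base point. The colors generate $X$ exactly when $\rho$
is surjective. Two colored links are \emph{equivalent} if an ambient isotopy fixing
the base point carries one, together with its homomorphism, to the other.

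\section{Words in a palette}\label{sec:words}

In this section and the next, $S$ is a palette for $X$ with base $A$. Let $G$ be the
group generated by $S$ subject to the relations $b^{-1}ab=c$, for all $a,b,c\in S$
with $a*b=c$. A word $V$ in $S$ is \emph{legal from $a\in S$} if $a\cdot V'\in S$ for
every initial segment $V'$ of $V$.

\begin{lemma}\label{lem:legal}
Let $a,a'\in S$, and let $W$ be a word in $S$ with $a\cdot W=a'$. Then there is a
word $V$, legal from $a$, such that $a\cdot V=a'$ and $V=W$ in $G$.
\end{lemma}

\begin{proof}
We use Joyce's construction of a quandle from a group action \cite{Joyce}. Let $Y$
be the quotient of $S\times G$ by the equivalence relation generated by
\begin{equation}\label{eq:step}
(c,g)\sim(c*^\eps b,\;b^{-\eps}g)\qquad\text{whenever }b,\ c,\ c*^\eps b\in S.
\end{equation}
The group $G$ acts on $Y$ by right multiplication. The map $e(c,g)=g^{-1}cg$ is well
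defined on $Y$ and satisfies $e(yg)=g^{-1}e(y)g$. Moreover $y\,e(y)=y$, because
$(c,cg)\sim(c,g)$. Hence $y*y'=y\,e(y')$ is a quandle operation.

The elements $(s,1)$ satisfy the relations of $Q(S)$, so by (P3) the assignment
$s\mapsto(s,1)$ extends to a homomorphism $X\to Y$. Applying it to $a\cdot W=a'$
gives $(a,W)\sim(a',1)$. Choose a sequence of steps \eqref{eq:step} from the first
pair to the second, and let $V$ be the word formed by their letters $b^\eps$. Then
$V$ is legal from $a$, and $(a\cdot V,V^{-1}W)=(a',1)$ in $S\times G$.
\end{proof}

We will modify words in $S$ by two operations. An \emph{insertion} places
$b^\eps b^{-\eps}$ anywhere in the word, for some $b\in S$. A \emph{cabling} replaces
one letter according to the rule
\begin{equation}\label{eq:cable}
c^{\pm1}\longmapsto b^{\eps}\,(c*^\eps b)^{\pm1}\,b^{-\eps},
\qquad\text{where }b,\ c,\ c*^\eps b\in S.
\end{equation}

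\begin{lemma}\label{lem:cable}
Every word in $S$ can be turned into a word in $A$ by cablings, in such a way that
freely trivial words remain freely trivial.
\end{lemma}

\begin{proof}
By (P1), each $c\in S\setminus A$ has a rule \eqref{eq:cable} in which $b$ and
$c*^\eps b$ precede $c$. Apply this rule to every occurrence of the last element of
$S\setminus A$, then do the same for the next to last element, and so on. Each round
is an endomorphism of the free group on $S$.
\end{proof}

\begin{proposition}\label{prop:words}
Let $a,a'\in A$, and let $W$ be a word in $S$ with $a\cdot W=a'$. By insertions and
cablings, $W$ can be turned into a word $W_0V$, where $W_0$ is a freely trivial word
in $A$ and $V$ is legal from $a$.
\end{proposition}

\begin{proof}
Take $V$ from Lemma~\ref{lem:legal}. Repeated insertions turn $W$ into $W_1V$, where
$W_1=WV^{-1}$. The word $W_1$ is trivial in $G$. It therefore becomes freely trivial
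after we append finitely many words $gr^{\pm1}g^{-1}$, with each $r$ a defining
relator $b\,(c*b)\,b^{-1}c^{-1}$. To append such a word, insert $g\,c\,c^{-1}g^{-1}$
and cable one of the two middle letters. Cabling $c$ gives $grg^{-1}$, and cabling
$c^{-1}$ gives $gr^{-1}g^{-1}$. Finally, apply Lemma~\ref{lem:cable} to the freely
trivial word so obtained, leaving $V$ alone.
\end{proof}

\section{Drawing a link with a palette}\label{sec:drawing}

Let $L$ be an oriented link and let $\rho\colon Q(L)\to X$ be surjective.

\subsection{Adding circles}
A \emph{stabilization} of $(L,\rho)$ is a colored link
$L\cup U_1\cup\dots\cup U_r$ with two properties. First, $U_j=\partial D_j$, where
the $D_j$ are horizontal discs at distinct heights, disjoint from $L$. Second, every
noose for $L$ that avoids the discs has the value given by $\rho$. A \emph{port} is a
short subarc of $L$ whose projection borders the unbounded region of the diagram and
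misses the projections of all the discs.

The basic move is to \emph{cover} a disc $\Omega$ in the plane by a letter $b^\eps$.
We place a horizontal copy of $\Omega$ above everything constructed so far. Its
boundary gets the color $b$, and is oriented so that a path entering $\Omega$ reads
$b^\eps$. Every color $c$ inside $\Omega$ is replaced by $c*^\eps b$, and colors
outside are unchanged. The same result is obtained by creating a tiny circle of
color $b$ and spreading it out over $\Omega$ by an isotopy. Thus covering takes
stabilizations to stabilizations.

Suppose that $\gamma$ is a path in the plane and $\Omega$ is a small disc centered on
it. If no strand crosses $\gamma$ in $\Omega$, then covering $\Omega$ performs an
insertion on the word read by $\gamma$. If exactly one strand does, then covering
$\Omega$ performs the replacement \eqref{eq:cable}.

\begin{proposition}\label{prop:stable}
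After an isotopy, $(L,\rho)$ has a stabilization whose diagram has all colors in $S$,
and which has a port of each color in $A$.
\end{proposition}

\begin{proof}
First we make the ports. For each $a\in A$, choose a noose with value $a$. We may
take these to be embedded, and disjoint except at the base point. Drag a small arc of
$L$ along each noose until it lies above the rest of the link, where it has color $a$.
Then pull these arcs over the diagram and far out into the unbounded region, along
disjoint paths.

Divide each component alternately into \emph{upper} and \emph{lower} arcs, so that
at every crossing an upper arc passes over a lower arc. Arrange that each port lies
in the interior of an upper arc. Put the upper arcs at height $1$ and the lower arcs
at height $0$, joined by vertical segments. The upper arcs project to disjoint
embedded arcs, and so do the lower arcs. Fix paths from the ports to infinity in the
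unbounded region. All discs below will be thin enough to miss the ports and these
paths.

Second, we hide the upper arcs. Suppose that an upper arc has color $c\notin A$.
Choose a word $W$ in $A$ with $c\cdot W\in A$. Cover a decreasing sequence of thin
disc neighborhoods of the arc by the successive letters of $W$. The new circles cross
only lower arcs. When this has been done for all such arcs, the upper arcs and the
circles have colors in $A$. We call the upper arcs, together with all circles created
by covering, the \emph{upper strands}.

Third, we prepare the lower arcs. Each begins with a color $a\in A$, reads a word $W$
in $A$ from the upper strands, and ends with the color $a\cdot W\in A$. Perform the
insertions and cablings of Proposition~\ref{prop:words} by covering small discs
centered on the arc. The other lower arcs are unaffected, and all colors on the upper
strands remain in $S$. The arc now reads $W_0V$. Since $a\cdot W_0=a$ and $V$ is
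legal from $a$, colors outside $S$ can occur only on the part that reads
$$W_0=b_1^{\eps_1}\cdots b_{2n}^{\eps_{2n}},\qquad b_i\in A.$$

It remains to remove those colors. Identify a thin neighborhood of this part with the
box $[0,2n+1]\times[-1,1]$. In the box, the diagram consists of the lower arc along
the horizontal axis and the upper strands $\{i\}\times[-1,1]$, of colors $b_i$. As
$W_0$ is freely trivial, its positions can be matched in pairs $i<j$ carrying inverse
letters, so that any two of the intervals $[i,j]$ are nested or disjoint. For each
pair put $h=1/(j-i+1)$, and add the boundary of the rectangle
$$R_{ij}=[\,i+\tfrac13,\ j-\tfrac13\,]\times[-h,h],$$
placed at height $h$. Perturb the heights slightly to make them distinct. These
rectangles are disjoint from the link, lying above the lower arcs and below the upper
strands. Of two nested pairs, the inner one has the larger $h$. So its left and right
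sides extend across the top and bottom sides of the outer rectangle, and pass over
them. In particular, no left or right side passes under anything.

Give the left and right sides of $R_{ij}$ the color $b_i=b_j$. Orient
$\partial R_{ij}$ so that a path moving to the right reads $b_i^{-\eps_i}$ at the
left side. It then reads $b_j^{-\eps_j}$ at the right side. Each upper strand in the
box now has a companion at distance $\frac13$ that carries the inverse letter.

Follow the lower arc, or the top or bottom side of some $R_{ij}$, from left to right.
It starts with a color $c\in A$, namely $a$ or $b_i$. The strands under which it
passes come in consecutive pairs, each consisting of an upper strand and its
companion. Between the two members of a pair its color is $c*^{\pm1}b_l$ for some
$l$, which lies in $S$ by (P2). After the pair its color is $c$ again. We have
therefore defined a valid coloring of the box by elements of $S$, agreeing with the
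old coloring on the boundary.

The fundamental quandle of the link before this step is generated by vertical nooses
to the upper strands. These avoid the rectangles and keep their values. So we still
have a stabilization. Treating each lower arc in this way completes the proof.
\end{proof}

\subsection{Absorbing the circles}
We would like to join each circle to a port by a band lying over the diagram.
Condition (P2) allows a band with color in $A$ to cross strands with colors in $A$,
but it says nothing about other strands. The next lemma clears a route.

\begin{lemma}\label{lem:route}
The stabilization in Proposition~\ref{prop:stable} can be chosen so that, for every
$j$, there is an embedded path $\gamma_j$ in the plane from a port to a point of $U_j$
of the same color, which crosses only strands with colors in $A$.
\end{lemma}

\begin{proof}
Choose an embedded path $\gamma$ that starts in the unbounded region, is transverse
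to the diagram, avoids the crossings and the ports, and crosses every $U_j$. Join its
initial point to all the ports within the unbounded region. By Lemma~\ref{lem:cable},
the word read by $\gamma$ can be cabled into a word in $A$. Perform these cablings by
covering small discs. All colors stay in $S$.

Each new circle is centered on $\gamma$, so it too crosses $\gamma$. Thus $\gamma$
now crosses every circle, old or new, and every strand it crosses has its color in
$A$. Given a circle, choose a point where it meets $\gamma$, and the port having the
color of that point. The union of $\gamma$ with the path to that port contains the
required path.
\end{proof}

We can now prove that every surjectively colored link can be drawn with $S$.

\begin{proof}[Proof of Theorem~\ref{thm:palette}]
Take the stabilization of Lemma~\ref{lem:route}, and number the discs
$D_1,\dots,D_r$ in order of \emph{decreasing} height. Put the paths $\gamma_j$ in
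general position with respect to the diagram and to each other. Let $a_j\in A$ be the
color at the ends of $\gamma_j$.

For $j=1,\dots,r$ in turn, attach a thin band $B_j$ along $\gamma_j$. It rises
steeply from its port to a level above all discs and all earlier bands, travels at
that level, and descends steeply onto $U_j$. Add a half twist if the orientations
require it. The bands are pairwise disjoint and meet the stabilized link only at
their ends. During its descent $B_j$ may pierce discs $D_i$ with $i<j$. However, it
misses $D_i$ for $i>j$, and meets $D_j$ only in its end. Let $L_j$ be obtained from
$L\cup U_1\cup\dots\cup U_j$ by surgery along the first $j$ bands.

When $B_j$ is attached, give both of its edges the color $a_j$. This agrees with the
colors at its ends, and a half twist creates a crossing with a single color. A strand
passing beneath $B_j$ has some color $c\in A$: either it is crossed by $\gamma_j$ in
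Lemma~\ref{lem:route}, or it is an edge of an earlier band. The two edges of $B_j$
are oppositely oriented. So the strand takes the color $c*^{\pm1}a_j\in S$ between
them and then returns to $c$. At every stage we thus have a diagram of
$L_j\cup U_{j+1}\cup\dots\cup U_r$ with all colors in $S$. Let $\rho_j$ be the
coloring it induces on $L_j$ by means of nooses that avoid $D_{j+1},\dots,D_r$. In
particular $(L_0,\rho_0)=(L,\rho)$.

The earlier bands miss $D_j$. Hence $B_j\cup D_j$ is an embedded disc that meets
$L_{j-1}$ only in an arc of its boundary, and it is disjoint from
$D_{j+1},\dots,D_r$. Pushing this arc across the disc is an isotopy from $L_{j-1}$ to
$L_j$. Every element of $Q(L_{j-1})$ is represented by a noose that avoids both a
neighborhood of $B_j\cup D_j$ and the remaining discs, and such a noose is fixed by
the isotopy. In general position, attaching $B_j$ changes the word read by the noose
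only by inserting $a_j^{\eps}a_j^{-\eps}$ wherever it passes beneath the band. Its
value is therefore unchanged, and the isotopy carries $\rho_{j-1}$ to $\rho_j$.

It follows that $(L_r,\rho_r)$ is equivalent to $(L,\rho)$, and its diagram has all
colors in $S$.
\end{proof}

\section{Presentations of linear Alexander quandles}\label{sec:presentations}

We now take $X=X_{p,m}$ and $A=\{0,1\}$. The purpose of this section is to replace
(P3) by a condition on polynomials.

Let $\Lambda=\Zz[T,T^{-1}]$ and $N=1-T$. Make $\Lambda$ a quandle by $f*g=Tf+Ng$.
Evaluation at $m$ modulo $p$ is a quandle homomorphism $f\mapsto\bar f$ onto $X$. As
a ring homomorphism it has kernel
$$J=(p,\,T-m).$$
A \emph{chain} is a finite subset $P\subset\Lambda$ that is constructible from
$\{0,1\}$. Unions of chains are chains. A \emph{relation} of $P$ is a difference
$f-g$, where $f,g\in P$ and $\bar f=\bar g$. The relations generate an ideal
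$I(P)\subseteq J$. The identities
\begin{equation}\label{eq:add}
(f*^{-1}0)*g=f+Ng,\qquad (f*^{-1}g)*0=f-Ng
\end{equation}
show that $f\pm Ng$ can be adjoined to a chain containing $f$ and $g$ at the cost of
two elements. They also show that $0$ and $1$ generate $X$. Since affine bijections
are automorphisms of $X$, so do any two distinct elements.

Let $S\subseteq X$ be constructible from $\{0,1\}$, and suppose that it contains the
image $\bar P$ of a chain $P$. For $s\in S$, let $x_s$ be the automorphism
$q\mapsto q*[s]$ of $Q(S)$. Then $x_{a*b}=x_b^{-1}x_ax_b$ whenever $a,b,a*b\in S$. Put
$$t=x_0,\qquad u=t^{-1}x_1,\qquad u_i=t^{-i}ut^i.$$
For $f=\sum c_iT^i$ we write $u^f=\prod u_i^{c_i}$, provided that the $u_i$ involved
commute.

\begin{lemma}\label{lem:operators}
Suppose that all exponents occurring in $P$ lie in $[-E,E]$, and that $u_i$ commutes
with $u_j$ whenever $|i-j|\leq2E+2$. Then $x_{\bar f}=tu^f$ for all $f\in P$.
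Consequently $u^h=1$ for every relation $h$ of $P$.
\end{lemma}

\begin{proof}
The formula holds for $f=0,1$. If it holds for $f$ and $g$, then
\begin{align*}
x_{\bar g}^{-1}x_{\bar f}\,x_{\bar g}&=u^{f-g}\,t\,u^g=t\,u^{T(f-g)+g},\\
x_{\bar g}\,x_{\bar f}\,x_{\bar g}^{-1}&=t\,u^g\,t\,u^{f-g}\,t^{-1}
   =t\,u^{T^{-1}(f-g)+g}.
\end{align*}
Only the commuting elements $u_{-E-1},\dots,u_{E+1}$ occur here. The exponents on the
right are $f*g$ and $f*^{-1}g$, so the formula follows by induction.
\end{proof}

\begin{lemma}\label{lem:criterion}
If all the $u_i$ commute and $I(P)=J$, then $S$ satisfies \textup{(P3)}.
\end{lemma}

\begin{proof}
The set of $h\in\Lambda$ with $u^h=1$ is an ideal, and it contains $J$ by
Lemma~\ref{lem:operators}. Hence $\Gamma_0=\{u^h: h\in\Lambda\}$ has at most $p$
elements. It is a normal subgroup of $\Gamma=\langle x_0,x_1\rangle$, and
$\Gamma=\langle x_0\rangle\Gamma_0=\langle x_1\rangle\Gamma_0$. By constructibility,
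$Q(S)$ is generated by $[0]$ and $[1]$, so it is the union of their $\Gamma$-orbits.
Since $x_s$ fixes $[s]$, these orbits are $[0]\Gamma_0$ and $[1]\Gamma_0$.

By induction along the chain, every $f\in P$ has $f(1)\in\{0,1\}$, and $[\bar f]$
lies in the orbit of $[f(1)]$. Because $p\in I(P)$, some relation $f-g$ does not
vanish at $T=1$. The element $[\bar f]=[\bar g]$ then lies in both orbits, so they
coincide. Thus $|Q(S)|\leq p$, and the surjection $Q(S)\to X$ is bijective.
\end{proof}

A single monic relation reduces the commutativity hypothesis to finitely many checks.

\begin{proposition}\label{prop:chain}
Let $P$ be a chain with $I(P)=J$. Suppose that $P$ contains a chain $P_0$ whose
exponents lie in $[-E,E]$ and which has a relation with leading coefficient $\pm1$.
Then every $(p,m)$-colorable knot $K$ satisfies
$$\mincol_{p,m}(K)\leq|P|+30E+34.$$
\end{proposition}

\begin{proof}
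We enlarge $\bar P$ to a palette $S$. Adjoin the four elements required by (P2), and
the elements $m^i=m^{i-1}*0$ for $1\leq i\leq2E+2$. Then $u_i=x_0^{-1}x_{m^i}$, so the
commutator of $u_0$ and $u_i$ is given by a word of length eight in $\{0,1,m^i\}$. By
\eqref{eq:add} this word acts on $X$ as a commutator of translations, hence trivially.
Apply it to $0$ and to $1$, and adjoin the seven intermediate values in each case.
The resulting set $S$ is constructible, and $|S|\leq|P|+4+15(2E+2)$.

Each of these commutators now fixes the generators $[0]$ and $[1]$ of $Q(S)$, so it is
the identity. Conjugating by powers of $t$, we find that $u_i$ commutes with $u_j$ for
$|i-j|\leq2E+2$. Lemma~\ref{lem:operators} therefore applies to $P_0$. The given
relation and its conjugates show that
$$u_j\in\langle u_{j-2E},\dots,u_{j-1}\rangle\qquad\text{for all }j.$$
By induction, every $u_j$ with $j\geq0$ lies in the abelian group
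$\langle u_0,\dots,u_{2E}\rangle$. Conjugating again, all the $u_i$ commute. So $S$ is
a palette by Lemma~\ref{lem:criterion}, and Theorem~\ref{thm:palette} applies to any
nonconstant coloring of $K$.
\end{proof}

\section{Constructing small palettes}\label{sec:upper}

The constructions in this section are modeled on addition chains. They combine
Horner's rule with a precomputed table of digits, as in Brauer's method \cite{Brauer}.

\subsection{A fixed multiplier}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $\nu=|m-1|$. Say that a chain \emph{reaches} an integer $z$ if it contains some
$f$ with $f(m)=z$ and $f(1)=0$.

Using \eqref{eq:add}, form a chain $P_0$ that contains $dN$ for all $|d|\leq M$, and
also $TN=N*0$. It has at most $4M+3$ elements, its exponents lie in $[-2,2]$, and it
has the monic relation
\begin{equation}\label{eq:monic}
mN-TN=(T-1)(T-m).
\end{equation}
It reaches $\nu d$ for $0\leq d<M$.

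We claim that for any $z\geq1$, at most $\log_Mz+1$ further elements are needed to
reach $\nu z$. Let $d$ be the remainder of $z$ modulo $M$, and put
$z'=(z+(M-1)d)/M$. Then
$$\nu z=M\cdot\nu z'-(M-1)\cdot\nu d.$$
At $T=m$, the right side is $(\nu z')*(\nu d)$ if $m\geq2$, and $(\nu d)*(\nu z')$ if
$m\leq-1$. So one element takes us from $\nu z'$ to $\nu z$. Moreover
$z'-(M-1)\leq(z-(M-1))/M$. After $\lfloor\log_Mz\rfloor+1$ repetitions we arrive at
an integer in $[0,M)$, which proves the claim.

Write $p=\nu^2q+r$ with $0\leq r<\nu^2$. Since $p\nmid\nu$, we can choose
$1\leq j\leq\nu$ such that $\nu$ divides $jp+1$, and hence also $jr+1$. By the claim,
we reach $\nu q$ with at most $\log_Mp+1$ elements, and each of $jr+1$ and $\nu r$
with at most three. By \eqref{eq:add}, two more elements add $\nu^2q=p-r$ to any
integer already reached. Do this $j$ times starting from $jr+1$, and $\nu$ times
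starting from $\nu r$. We obtain a chain $P$ that reaches $jp+1$ and $\nu p$, with
$$|P|\leq(4M+3)+(\log_Mp+1)+6+4M=\log_Mp+8M+10.$$

Comparing these two elements with $1$ and $0$ gives relations $h_1,h_2$ such that
$$h_1(m)=jp,\qquad h_1(1)=-1,\qquad h_2(m)=\nu p.$$
The middle equation says that $N$ is invertible modulo $I(P)$, so $T-m\in I(P)$ by
\eqref{eq:monic}. Hence $jp$ and $\nu p$ lie in $I(P)$. As $j$ and $\nu$ are coprime,
$I(P)=J$. Now apply Proposition~\ref{prop:chain} with $E=2$.
\end{proof}

\subsection{Arbitrary multipliers}
Let $d\geq0$, $e\geq1$ and $H\geq2$ be integers. A polynomial $f\in\Zz[T]$ has
\emph{type} $(d,e,H)$ if its degree is at most $d$ and its coefficients have absolute
value less than $H^e$. The \emph{cost} of this type is $e(d+H)$. All implied constants
below are absolute.

\begin{lemma}\label{lem:cost}
If $f$ has type $(d,e,H)$, then $N^{e+2}f$ belongs to a chain with $O(e(d+H))$
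elements and with exponents in $[-1,d+e+2]$.
\end{lemma}

\begin{proof}
Write $f=\sum_{j=1}^eH^{e-j}f_j$, where each $f_j$ has type $(d,1,H)$. Put $F_0=0$ and
$F_j=HF_{j-1}+f_j$, so that $F_e=f$. For $j=1,\dots,e$ we do three things. From
$N^{j-1}$, we use \eqref{eq:add} to construct $cN^j$ for all $|c|<H$. Next, since
$g*(cN^j)=Tg+cN^{j+1}$, Horner's rule yields $N^{j+1}f_j$ in $d+1$ steps. Finally
$$N^{j+2}F_j=H\cdot N(N^{j+1}F_{j-1})+N(N^{j+1}f_j)$$
is obtained from $0$ by $H+1$ applications of \eqref{eq:add}. Each value of $j$ uses
$O(d+H)$ elements, all with exponents in the stated range.
\end{proof}

\begin{proposition}\label{prop:cost}
Suppose that $J$ is generated by at most four polynomials, one of them monic, each
having a type of cost at most $k$. Suppose also that there is a type of cost at most
$k$ whose polynomials $v$ give every residue $\bar v\in\Ff_p$. Then every
$(p,m)$-colorable knot has $\mincol_{p,m}(K)=O(k)$.
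\end{proposition}

\begin{proof}
Let $(d,e,H)$ be the type in the second hypothesis, and choose $v$ of that type with
$\bar v=(1-m)^{-e-2}$. Let $P$ be the union of the chains given by
Lemma~\ref{lem:cost} for $v$ and for the generators of $J$. Then $N^{e+2}v-1$ is a
relation, so $N$ is invertible modulo $I(P)$. Each generator of $J$, multiplied by a
power of $N$, is also a relation. Hence $I(P)=J$, and one relation has leading
coefficient $\pm1$. Apply Proposition~\ref{prop:chain} with $P_0=P$ and $E=k+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}~(1)]
We may assume that $1<m<p$. Let $n=\lceil\log_2p\rceil$. Two of the $2^{n+1}$
polynomials of degree at most $n$ with coefficients in $\{0,1\}$ have the same image
in $\Ff_p$. Subtracting them gives a monic element of $J$ of type $(n,1,2)$. The
polynomials $p$ and $T-m$ have type $(1,n,2)$, and so do the constants
$0,\dots,p-1$. Proposition~\ref{prop:cost} applies with $k=3n$.
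\end{proof}

\subsection{Typical multipliers}
For most $m$, the ideal $J$ has much cheaper generators than $p$ and $T-m$.

\begin{proposition}\label{prop:typical}
For all large $p$ and all but at most $p/\log p$ residues $m$, every
$(p,m)$-colorable knot has $\mincol_{p,m}(K)=O(\log p/\log\log p)$.
\end{proposition}

\begin{proof}
Put $\ell=\log p$ and $d=\lceil\ell/\log\ell\rceil$, so that $2\leq d\leq\ell$ and
$\ell^d\geq p$. Consider the polynomials of degree less than $d$ with integer
coefficients in $[0,\lceil\ell\rceil)$, and let $V_m\subseteq\Ff_p$ be the set of their
values at $m$. Let $\kappa(m)$ be the probability that two independent, uniformly
chosen such polynomials agree at $m$. Distinct ones agree at fewer than $d$ residues,
so the average of $\kappa(m)$ over $\Ff_p$ is at most $d/p$.

By Markov's inequality, all but at most $p/\ell$ residues satisfy
$\kappa(m)\leq\ell^2/p$. Fix such an $m$. The Cauchy--Schwarz inequality gives
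$|V_m|\geq p/\ell^2\geq2$. The Cauchy--Davenport theorem states that
$|V+V'|\geq\min\{p,|V|+|V'|-1\}$ for nonempty $V,V'\subseteq\Ff_p$. Hence the sum of
$\lceil2\ell^2\rceil$ copies of $V_m$ is all of $\Ff_p$. Thus every residue is the
value at $m$ of a \emph{small} polynomial, by which we mean one of degree less than
$d$ with integer coefficients in $[0,\ell^4]$.

We now choose generators of $J$. Let $f_1=T^d-v$, where $v$ is small and
$\bar v=m^d$. Put $R=\lceil d\ell^4\rceil+1$, and for $0\leq i<d$ choose a small $v_i$
such that $g_i=RT^i-v_i\in J$. The coefficient matrix of the $g_i$ is strictly
diagonally dominant. So they span the rational polynomials of degree less than $d$,
and have no common complex root. Therefore
$$\prod_{\alpha:\,f_1(\alpha)=0}\ \sum_{i=0}^{d-1}r_i\,g_i(\alpha)$$
is a nonzero polynomial of degree at most $d$ in the variables $r_i$. Choose
$r_i\in\{0,\dots,d\}$ at which it does not vanish, and put $f_2=\sum r_ig_i$. Then
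$f_2\in J$ is coprime to $f_1$ in $\Qq[T]$, and its coefficients have absolute value
at most $\ell^8$.

Let $d'=\deg f_2$. By coprimality, the polynomials $T^if_1$ for $0\leq i<d'$ and
$T^if_2$ for $0\leq i<d$ form a basis of the rational polynomials of degree less than
$d+d'$. Expand $p$ and $T-m$ in this basis, and replace each coordinate by its
fractional part. This gives $f_3,f_4\in\Zz[T]$, congruent to $p$ and $T-m$ modulo
$(f_1,f_2)$. Their degrees are less than $2d$, and their coefficients have absolute
value at most $2d\ell^8<\ell^{10}$.

Thus $J=(f_1,f_2,f_3,f_4)$, with $f_1$ monic. These four polynomials and all small
polynomials have type $(2d,20,\lceil\sqrt\ell\,\rceil)$, whose cost is
$O(\ell/\log\ell)$. The result follows from Proposition~\ref{prop:cost}.
\end{proof}

\section{Spanning trees and lower bounds}\label{sec:lower}

Consider a nonconstant $(p,m)$-coloring of a diagram of a knot $K$. Let $S$ be its
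set of colors, let $k=|S|$, and fix $s_0\in S$. At a crossing with $a*b=c$, the three
colors are either equal or pairwise distinct, because $m\not\equiv0,1$. For each
crossing of the second kind, take the row vector
$$T\,\mathbf e_a+(1-T)\,\mathbf e_b-\mathbf e_c\in\Zz[T]^S.$$
Let $\mathbf R(T)$ be the matrix with these rows, with the column of $s_0$ deleted.
The next lemma is the argument of \cite{NNS,KL18}, with $T$ kept as a variable.

\begin{lemma}\label{lem:tree}
Every minor $\Phi(T)$ of $\mathbf R(T)$ of order $k-1$ satisfies
$\Phi(m)\equiv0\pmod p$. At least one of them satisfies $\Phi(1)=\pm1$.
\end{lemma}

\begin{proof}
Before the column is deleted, each row sums to zero. So the nonzero vector
$(s-s_0)_{s\neq s_0}$ lies in the kernel of $\mathbf R(m)$ over $\Ff_p$, which proves
the first assertion.

Form a graph on $S$ with an edge $ac$ for each row. Traveling once around the knot
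shows that this graph is connected. At $T=1$, the rows belonging to a spanning tree
form its reduced incidence matrix, whose determinant is $\pm1$.
\end{proof}

The remaining part of Theorem~\ref{thm:uniform} follows by counting, as in Erd\H{o}s's
lower bound for addition chains \cite{Erdos}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}~(2)]
A minor with $\Phi(1)=\pm1$ is nonzero modulo $p$ and has degree less than $k$, so it
has fewer than $k$ roots in $\Ff_p$. Once the colors are numbered, with $s_0$ last, it
is determined by $k-1$ triples of indices. There are thus at most $k^{3(k-1)}$
possibilities for $\Phi$, regardless of the knot and of $m$.

Let $k_0=\log p/(6\log\log p)$. By Lemma~\ref{lem:tree}, the number of residues $m$
for which some knot has $\mincol_{p,m}(K)\leq k_0$ is at most
$$\sum_{k\leq k_0}k^{3k-2}\leq k_0^{3k_0}\leq\sqrt p.$$
Discard these residues together with the exceptions in Proposition~\ref{prop:typical}.
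For large $p$, at most $2p/\log p$ residues are discarded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dependence}]
The trefoil has Alexander polynomial $T^2-T+1$, so its diagram with three arcs has a
nonconstant coloring. Every nonconstant coloring of a knot has a crossing with three
distinct colors, so the minimum is $3$.

Put $\omega=e^{\pi i/3}$ and suppose that $\Delta_K(\omega)\neq0$. A nonzero vector in
the kernel of $\mathbf R(\omega)$, extended by $0$ at $s_0$, would assign complex
numbers to the arcs so as to give a nonconstant solution of the Alexander equations at
$T=\omega$. This is impossible. Hence some minor $\Phi$ of order $k-1$ has
$\Phi(\omega)\neq0$.

By Lemma~\ref{lem:tree}, $\Phi(\omega)$ lies in the kernel of the ring homomorphism
$\Zz[\omega]\to\Ff_p$ that sends $\omega$ to $m$. So the positive integer
$|\Phi(\omega)|^2$ is divisible by $p$. Since $|\omega|=|1-\omega|=1$, Hadamard's
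inequality gives
$$p\leq|\Phi(\omega)|^2\leq3^{k-1}.$$
Finally, the twist knot with Alexander polynomial
$T+(p+1)(T-1)^2=T^2-T+1+p(T-1)^2$ is $(p,m)$-colorable, and its polynomial does not
vanish at $\omega$.
\end{proof}

\section{Corollaries}\label{sec:corollaries}

\subsection{Arbitrary quandles}
Let $\rho\colon Q(L)\to X$ be any coloring of a link, and let $\mincol(L,\rho)$ be the
least number of colors in a diagram of an equivalent colored link. Consider the
factorizations $Q(L)\to Y\to X$ of $\rho$ in which the first map is surjective. Let
$\sigma(\rho)$ be the least $k$ such that some such $Y$ has a presentation with $k$
generators, all of whose relations have the form $a*b=c$ for generators $a,b,c$.

\begin{corollary}
We have $\sigma(\rho)\leq\mincol(L,\rho)\leq2\sigma(\rho)^2$.
\end{corollary}

\begin{proof}
The colors of a diagram, with the relations at its crossings, present a quandle $Y$ of
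the required kind. This proves the first inequality.

Conversely, given $Y$, let $A\subseteq Y$ be the image of its $k$ generators, and let
$S=\{a*^{\pm1}b: a,b\in A\}$. Then $A\subseteq S$, conditions (P1) and (P2) hold, and
$|S|\leq2k^2$. The defining relations of $Y$ hold in $Q(S)$, which is generated by the
elements $[a]$ with $a\in A$. So there is a surjection $Y\to Q(S)$ whose composite with
$Q(S)\to Y$ is the identity. Thus (P3) holds. Apply Theorem~\ref{thm:palette} to the
$Y$-coloring, and map the colors to $X$.
\end{proof}

\subsection{The multiplier two}\label{sec:two}
The following palettes include that of Example~\ref{ex:43}.

\begin{corollary}
Every $(p,2)$-colorable knot $K$ satisfies
$\mincol_{p,2}(K)\leq\lfloor\log_2p\rfloor+3$. If $\Delta_K(2)\neq0$, then
$\mincol_{p,2}(K)$ is either $\lfloor\log_2p\rfloor+2$ or $\lfloor\log_2p\rfloor+3$.
\end{corollary}

\begin{proof}
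Let $n=\lfloor\log_2p\rfloor$. Put $h_n=(p+1)/2$ and $h_{i-1}=\lceil h_i/2\rceil$, so
that $h_1=2$ and $h_0=1$. Let $S=\{-1,0,h_0,\dots,h_n\}$. Each $h_i$ with $i\geq1$ is
$h_{i-1}*0$ or $h_{i-1}*1$, and $-1=0*1$, so (P1) holds. Condition (P2) holds because
$0*^{-1}1=1*^{-1}0=h_n$. This last equation gives $x_1x_0x_1^{-1}=x_0x_1x_0^{-1}$,
that is, $u_1=u_0^2$. Hence all the $u_i$ commute.

Performing the same operations in $\Lambda$ gives a chain $P$ with $\bar P=S$. It
contains $1-T^{-1}$, $T^{-1}$, and an element $f$ with $f(2)=h_n$. So it has the
relations $T^{-1}(T-2)$ and $f-T^{-1}$, and the second takes the value $p/2$ at $T=2$.
Thus $I(P)=J$, and $S$ is a palette by Lemma~\ref{lem:criterion}. Now apply
Theorems~\ref{thm:palette} and~\ref{thm:KL}.
\end{proof}

\subsection{Fox colorings by integers}
Let $X=\Zz$ with $a*b=2b-a$. The set $S=\{-1,0,1,2\}$ satisfies (P1) and (P2) with
base $\{0,1\}$. In $Q(S)$, the automorphisms $x_0^2$ and $x_1^2$ fix both generators,
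so they are trivial. Every element is therefore obtained from $[0]$ by an alternating
product $x_1x_0x_1\cdots$, or from $[1]$ by an alternating product $x_0x_1x_0\cdots$.
The images of these elements in $\Zz$ are
$$0,2,-2,4,-4,\dots\qquad\text{and}\qquad1,-1,3,-3,\dots,$$
which are all distinct. Hence $S$ is a palette.

Any nonconstant integer coloring of a link can be translated and rescaled so that its
colors include $0$ and have greatest common divisor $1$. They then generate $\Zz$. By
Theorem~\ref{thm:palette}, the link has a nonconstant coloring with at most four
colors, which is the upper bound proved in \cite{Matsudo,ZJD}.

\begin{thebibliography}{99}

\bibitem{AL} H.~Abchir and S.~Lamsifer, \emph{An improvement of the lower bound for the
minimum number of link colorings by quandles}, arXiv:2210.06530.

\bibitem{BL} F.~Bento and P.~Lopes, \emph{The minimum number of Fox colors modulo 13 is
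5}, Topology Appl. \textbf{216} (2017).

\bibitem{Brauer} A.~Brauer, \emph{On addition chains}, Bull. Amer. Math. Soc.
\textbf{45} (1939), 736--739.

\bibitem{EK} M.~Elhamdadi and J.~Kerr, \emph{Fox coloring and the minimum number of
colors}, Involve \textbf{10} (2017).

\bibitem{Erdos} P.~Erd\H{o}s, \emph{Remarks on number theory III. On addition chains},
Acta Arith. \textbf{6} (1960), 77--81.

\bibitem{HK} F.~Harary and L.~H. Kauffman, \emph{Knots and graphs I. Arc graphs and
colorings}, Adv. in Appl. Math. \textbf{22} (1999), 312--337.

\bibitem{Joyce} D.~Joyce, \emph{A classifying invariant of knots, the knot quandle},
J. Pure Appl. Algebra \textbf{23} (1982), 37--65.

\bibitem{KL08} L.~H. Kauffman and P.~Lopes, \emph{On the minimum number of colors for
knots}, Adv. in Appl. Math. \textbf{40} (2008), 36--53.

\bibitem{KL18} L.~H. Kauffman and P.~Lopes, \emph{Colorings beyond Fox: the other linear
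Alexander quandles}, Linear Algebra Appl. \textbf{548} (2018); arXiv:1708.01932.

\bibitem{Kerr} J.~Kerr, M.A. thesis, University of South Florida, 2016,
\url{https://digitalcommons.usf.edu/etd/6103}.

\bibitem{Matsudo} E.~Matsudo, \emph{Minimal coloring number for $\Zz$-colorable links
II}, arXiv:1705.07567.

\bibitem{Matveev} S.~V. Matveev, \emph{Distributive groupoids in knot theory}, Mat. Sb.
\textbf{119} (1982), 78--88.

\bibitem{NNS} T.~Nakamura, Y.~Nakanishi and S.~Satoh, \emph{The pallet graph of a Fox
coloring}, Yokohama Math. J. \textbf{59} (2013).

\bibitem{NNS11} T.~Nakamura, Y.~Nakanishi and S.~Satoh, \emph{11-colored knot diagram
with five colors}, arXiv:1505.02980.

\bibitem{Oshiro} K.~Oshiro, \emph{Any 7-colorable knot can be colored by four colors},
J. Math. Soc. Japan \textbf{62} (2010).

\bibitem{Satoh} S.~Satoh, \emph{5-colored knot diagram with four colors}, Osaka J. Math.
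\textbf{46} (2009).

\bibitem{ZJD} M.~Zhang, X.~Jin and Q.~Deng, \emph{The minimal coloring number of any
non-splittable $\Zz$-colorable link is four}, arXiv:1706.08837.

\end{thebibliography}

\end{document}
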